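\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CB}{\mathbf{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title{Representation growth of Fuchsian groups via Schur functions}
\author{Claude}
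\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a cocompact oriented Fuchsian group and $q$ a prime power prime
to the orders of its torsion elements. Larsen, Taylor, and Tiep conjectured an
asymptotic formula for $|\Hom(\Gamma,\GL_n(q))|$ as $n\to\infty$, in which the
leading coefficient is essentially a value of a modular form of half-integral
weight. They proved it for large $q$, with finitely many groups $\Gamma$
excluded. We give a short proof, valid for every $\Gamma$ and every such $q$.
The character estimate behind it comes from applying the inequality of
arithmetic and geometric means to a Schur function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\Gamma$ is a cocompact oriented Fuchsian group of genus $g$ with
periods $a_1,\ldots,a_r\ge2$, where $r=0$ is allowed. Thus $\Gamma$ is generated
by $x_1,y_1,\ldots,x_g,y_g,z_1,\ldots,z_r$ subject to
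$$z_1^{a_1}=\cdots=z_r^{a_r}=[x_1,y_1]\cdots[x_g,y_g]z_1\cdots z_r=1,$$
and the negative of its Euler characteristic,
$$\kappa:=-\chi(\Gamma)=2g-2+r-\sum_{i=1}^r\frac1{a_i},$$
is positive. We write $A$ for the least common multiple of the periods ($A=1$ if
$r=0$). Our subject is the number of homomorphisms from $\Gamma$ to
$G:=\GL_n(q)$ for large $n$.

The classical formula of Frobenius and Hurwitz \cite[Proposition~3.2]{LiSh},
summed over the possible classes of the images of the $z_i$, reads
\begin{equation}\label{Hurwitz}
|\Hom(\Gamma,G)|=|G|^{2g-1+r}\sum_{\chi\in\Irr(G)}\frac1{\chi(1)^{2g-2+r}}
\prod_{i=1}^r\Bigl(\frac1{|G|}\sum_{t\in G,\ t^{a_i}=1}\chi(t)\Bigr).
\end{equation}
Larsen, Taylor, and Tiep made the following prediction about this sum.

\begin{conjecture}[\cite{LTT}]\label{Form}
For every prime power $q$ prime to $A$, the following hold.
\begin{enumerate}[\rm(a)]
\item As $n\to\infty$ we have
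$|\Hom(\Gamma,\GL_n(q))|\sim c_{q,n}\,q^{(1-\chi(\Gamma))n^2}$, where the
numbers $c_{q,n}$ are positive and $2A$-periodic in $n$.
\item One can write
$c_{q,n}=(q-1)\,q^{e_{q,n}}f_{q,n}\bigl(\frac{i\log q}{2\pi}\bigr)$, where
$e_{q,n}\in\Q$ and $f_{q,n}$ is a meromorphic modular form of half-integral
weight, holomorphic on the upper half plane, with integer Fourier coefficients
at $i\infty$. Both $e_{q,n}$ and $f_{q,n}$ are periodic in $q$ and in $n$.
\end{enumerate}
\end{conjecture}

The difficulty is to show that the non-linear characters make a negligible
contribution to \eqref{Hurwitz}. Liebeck and Shalev \cite{LiSh1} did this for
$g\ge2$, where the estimate $|\chi(t)|\le\chi(1)$ suffices. Small genus was
studied by Liebeck, Shalev, and Tiep \cite{LST}, using the character bounds of
\cite{BLST}. The main theorem of \cite{LTT} establishes the conjecture when $q$
is sufficiently large and $\Gamma$ avoids a list of thirty-two groups, which
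includes the $(2,3,7)$ triangle group. Its proof refines the bounds of
\cite{BLST,TT}, which rest on wave front sets, by analyzing Lusztig restriction
in terms of character levels \cite{GLT}. A computer-assisted optimization then
produces the list.

We give a proof which uses none of these bounds and no computation, treats all
genera at once, and needs neither restriction.

\begin{theorema}\label{Main}
Conjecture~\ref{Form} is true for every $\Gamma$ and every prime power $q$ prime
to $A$. One can take $e_{q,n}=(2g-1+r-\sum_ia_i)/24$ and $f_{q,n}$ of weight
$g-\frac12$, depending only on $q$ modulo $A$ and $n$ modulo $2A$.
\end{theorema}

As in \cite{LTT}, this is obtained by comparison with the number $J_{q,n}$ of
tuples $(t_1,\ldots,t_r)\in G^r$ for which $t_i^{a_i}=1$ for all $i$ and
$\prod_i\det t_i=1$.

\begin{theorema}\label{Roots}
For every $\Gamma$ there is $n_0$ such that, for all $n\ge n_0$ and all prime
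powers $q$ prime to $A$,
$$|\Hom(\Gamma,\GL_n(q))|=\bigl(1+O(q^{-\kappa n/4})\bigr)\,(q-1)\,J_{q,n}\,
|\GL_n(q)|^{2g-1}.$$
The implied constant depends only on $\Gamma$.
\end{theorema}

The dimension formula of \cite{LTT} therefore also holds without exceptions. Put
$\sigma_{\Gamma,n}=-1$ if every even period divides $n$ and
$\sum_{a_i\text{ even}}n/a_i$ is odd, and put $\sigma_{\Gamma,n}=1$ otherwise.
Braces denote fractional parts.

\begin{theorema}\label{Dimension}
For every $\Gamma$, every $n$ sufficiently large in terms of $\Gamma$, and every
field $K$ in which $A\ne0$,
$$\dim\Hom(\Gamma,\GL_{n,K})=\sigma_{\Gamma,n}+(1-\chi(\Gamma))n^2
-\sum_{i=1}^ra_i\Bigl\{\frac n{a_i}\Bigr\}\Bigl\{-\frac n{a_i}\Bigr\}.$$
This number is at least $(1-\chi(\Gamma))n^2-\frac12-\frac14\sum_ia_i$.
\end{theorema}

The idea of the proof is as follows. The values of $\chi$ on the semisimple
classes with eigenvalues in a given set of size $a$ have a generating
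polynomial, which is a product of Schur functions. Each of these is evaluated on
a union of $a$ geometric progressions of ratio $x$, where $x$ is a power of
$1/q$. By the inequality of arithmetic and geometric means, we may replace the
$a$ progressions by a single one of ratio $x^{1/a}$. The hook formula then shows
that the average of $|\chi(t)|$ over the solutions of $t^a=1$ is at most roughly
$\chi(1)^{1/a}$. With these exponents the term of $\chi$ in \eqref{Hurwitz} is
smaller than the main term by a factor of about $\chi(1)^{\kappa}$, so the
condition $\kappa>0$ is all that is needed.

Our character bound is an analogue of the bound of Fomin and Lulov \cite{FL} for
symmetric groups, which was applied to Fuchsian groups in \cite{LiSh,MS}. For
$a=1$, the generating polynomial reduces to the classical computation of
character degrees \cite[IV.6]{Mac}. Green's description of $\Irr(G)$ was used to
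bound values at semisimple elements, for large $q$, by Bou-Rabee and Larsen
\cite{BL}, and symmetric functions were used to evaluate sums like
\eqref{Hurwitz} by Hausel, Letellier, and Rodriguez-Villegas \cite{HLR}. The
evaluation of the main term in \S\ref{sec:J} and the deduction of
Theorem~\ref{Dimension} follow \cite{LTT}; we include the proofs. The new step
is in \S\ref{sec:bound}.

For $0<x<1$ we write $\varphi_k(x):=\prod_{i=1}^k(1-x^i)$ and
$\varphi(x):=\prod_{i\ge1}(1-x^i)$. Note that
$\frac14<\varphi(x)\le\varphi_k(x)\le1$ when $x\le\frac12$. For a vector or a
partition $v$, the sum of the squares of its entries is $\|v\|^2$. Modular forms
are allowed to have arbitrary level, a multiplier system, and fractional
exponents in their Fourier expansions, as the Dedekind function $\eta$ does.

\section{A character bound for semisimple elements}\label{sec:bound}

In this section and the next, $q$ is any prime power and $n\ge1$.

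\subsection{Standard facts}
A semisimple class of $G$ is determined by its vector $m=(m_y)$ of eigenvalue
multiplicities, indexed by $y\in\Fbar_q^\times$. The vectors which occur are
those with non-negative integer entries of sum $n$ that are constant on each
orbit $O$ of the Frobenius map $y\mapsto y^q$. An element $t$ of this class has
centralizer $\prod_O\GL_{m_O}(q^{|O|})$. The Steinberg character $\St$ vanishes
off the semisimple elements, and
\begin{equation}\label{centralizer}
|\CB_G(t)|=q^{\|m\|^2}\prod_O\varphi_{m_O}(q^{-|O|}),\qquad
\St(t)=\pm q^{(\|m\|^2-n)/2}.
\end{equation}

Let $\psi^\lambda$ be the irreducible character of the symmetric group indexed
by the partition $\lambda$, with $\psi^{(k)}$ trivial, and let $z_\rho$ be the
order of the centralizer of a permutation of cycle type $\rho$. If $\lambda'$ is
the conjugate partition, then $\psi^{\lambda'}=\sgn\cdot\psi^\lambda$. We need
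three properties of the Schur function $s_\lambda$. It is a homogeneous
symmetric function of degree $|\lambda|$ with non-negative coefficients
\cite[I.5]{Mac}. In terms of power sums \cite[I.7]{Mac},
\begin{equation}\label{Frobenius}
s_\lambda=\sum_{\rho\vdash|\lambda|}\frac{\psi^\lambda(\rho)}{z_\rho}
\prod_{k\in\rho}p_k,
\end{equation}
where $k$ runs over the parts of $\rho$, with multiplicity. Finally, the hook
formula \cite[I.3, Example~2]{Mac} gives
\begin{equation}\label{hook}
s_{\mu'}(x^{1/2},x^{3/2},x^{5/2},\ldots)=x^{\|\mu\|^2/2}\prod_h(1-x^h)^{-1}
\qquad(0<x<1),
\end{equation}
where $h$ runs over the hook lengths of the boxes of $\mu$.

A \emph{label of size $n$} is a finite set of triples $(d_j,\xi_j,\mu_j)$ with
$\sum_jd_j|\mu_j|=n$, in which $\mu_j$ is a non-empty partition and $\xi_j$ is a
character of $\F_{q^{d_j}}^\times$ whose orbit under $\xi\mapsto\xi^q$ has
exactly $d_j$ elements. These orbits are required to be distinct, and $\xi_j$
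matters only through its orbit. Given a label and a family $\rho=(\rho_j)$ of
partitions $\rho_j\vdash|\mu_j|$, consider the maximal torus
$$T_\rho:=\prod_j\prod_{k\in\rho_j}\F_{q^{d_jk}}^\times\le G.$$
Let $\theta_\rho$ be the character of $T_\rho$ which on each factor is the norm
to $\F_{q^{d_j}}^\times$ followed by $\xi_j$. We use Green's classification
\cite{Green} in the following form, see \cite{LS} or
\cite[Theorem~11.7.3]{DM}: the labels of size $n$ are in bijection with
$\Irr(G)$, through
$$\chi=\pm\sum_\rho\Bigl(\prod_j\frac{\psi^{\mu_j}(\rho_j)}{z_{\rho_j}}\Bigr)
R_{T_\rho}^G(\theta_\rho).$$
Here $R_T^G(\theta)$ is the Deligne--Lusztig character. The label consisting of
the single triple $(1,\xi,(n))$ gives $\xi\circ\det$.

The only property of $R_T^G(\theta)$ that we need is the identity
$\St\cdot R_T^G(\theta)=(-1)^{n-b}\Ind_T^G\theta$, where $T$ is a product of the
multiplicative groups of $b$ fields \cite[Proposition~7.3]{DL}. For $T=T_\rho$
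this sign is $\prod_j\sgn(\rho_j)$ times a sign independent of $\rho$. Hence
\begin{equation}\label{Green}
\chi\cdot\St=\pm\sum_\rho\Bigl(\prod_j\frac{\psi^{\mu_j'}(\rho_j)}{z_{\rho_j}}
\Bigr)\Ind_{T_\rho}^G\theta_\rho.
\end{equation}

\subsection{A generating polynomial}
Fix $\chi\in\Irr(G)$ with label $\{(d_j,\xi_j,\mu_j)\}$, and fix a
Frobenius-stable set $E\subset\Fbar_q^\times$ with $a$ elements. For complex
numbers $w=(w_y)_{y\in E}$, define
$$P(w):=\sum_t\frac{\chi(t)\St(t)}{|\CB_G(t)|}\prod_{y\in E}w_y^{m_y(t)},$$
where $t$ runs over representatives of the semisimple classes with all
eigenvalues in $E$, and $m(t)$ is the multiplicity vector of $t$.

\begin{prop}\label{generating}
If $|w_y|=1$ for all $y$, then there are complex numbers $u_{j,1},\ldots,u_{j,a}$
of modulus $1$ such that
$$P(w)=\pm\prod_js_{\mu_j'}\bigl(u_{j,i}\,q^{-d_jl}:\ 1\le i\le a,\ l\ge1\bigr).$$
When $E=\{1\}$ and $w_1=1$, we can take $u_{j,1}=1$ for all $j$.
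\end{prop}

\begin{proof}
Put $w_y=0$ for $y\notin E$, and let $F$ be the class function on $G$ whose
value at a matrix is the product of $w_y$ over its $n$ eigenvalues $y$. Then
$P(w)$ is the average of $\chi\cdot\St\cdot F$ over $G$. By Frobenius
reciprocity, the average of $(\Ind_{T_\rho}^G\theta_\rho)F$ over $G$ equals the
average of $\theta_\rho F$ over $T_\rho$, and the latter splits as a product
over the factors of $T_\rho$. So \eqref{Green} gives
\begin{equation}\label{factored}
P(w)=\pm\prod_j\ \sum_{\rho_j\vdash|\mu_j|}
\frac{\psi^{\mu_j'}(\rho_j)}{z_{\rho_j}}\prod_{k\in\rho_j}\pi_j(k),
\end{equation}
where $\pi_j(k)$ is the average over a factor $\F_{q^{d_jk}}^\times$.

To compute it, fix $j$ and write $d=d_j$ and $Q=q^d$. The unit circle is a
divisible group, so $\xi_j$ extends to a homomorphism $\xi$ from
$\Fbar_q^\times$ to the unit circle. Put
$b(y):=\xi(y)\,w_yw_{y^q}\cdots w_{y^{q^{d-1}}}$, which has modulus $1$ on $E$
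and vanishes elsewhere. An element $y\in\F_{Q^k}^\times$ has norm
$y\,y^Q\cdots y^{Q^{k-1}}$ in $\F_Q$, and its eigenvalues on the $\F_q$-space
$\F_{Q^k}$ are $y,y^q,\ldots,y^{q^{dk-1}}$. Therefore
$$\pi_j(k)=\frac1{Q^k-1}\sum_{y\in E,\ y^{Q^k}=y}b(y)\,b(y^Q)\cdots
b(y^{Q^{k-1}})=\frac{\tr M^k}{Q^k-1},$$
where $M$ is the operator on $\CC^E$ given by $e_y\mapsto b(y)e_{y^Q}$. This
operator is unitary. If $u_{j,1},\ldots,u_{j,a}$ are its eigenvalues, then
$$\pi_j(k)=\sum_{i=1}^a\sum_{l\ge1}\bigl(u_{j,i}Q^{-l}\bigr)^k.$$
So $\pi_j(k)$ is the $k$th power sum of the absolutely summable family
$(u_{j,i}Q^{-l})$, and the formula follows from \eqref{factored} and
\eqref{Frobenius}. When $E=\{1\}$ and $w_1=1$, we have $M=1$.
\end{proof}

\subsection{Merging the progressions}
The next lemma is an instance of the averaging argument behind Muirhead's
inequality \cite[Chapter~II]{HLP}.

\begin{lem}\label{AMGM}
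Let $0<x<1$ and $|u_1|=\cdots=|u_a|=1$. For every partition $\lambda$,
$$\bigl|s_\lambda(u_ix^l:\ 1\le i\le a,\ l\ge1)\bigr|\le
x^{|\lambda|/2}\,s_\lambda\bigl(x^{1/(2a)},x^{3/(2a)},x^{5/(2a)},\ldots\bigr).$$
\end{lem}

\begin{proof}
The coefficients of $s_\lambda$ are non-negative, so we may assume that every
$u_i$ is $1$. Put
$$y_{i,l}:=x^{\,l+(2i-1-a)/(2a)}\qquad(1\le i\le a,\ l\ge1).$$
These are the numbers $x^{1/2}x^{(2k-1)/(2a)}$ with $k=a(l-1)+i$ running over
the positive integers, so the right hand side of the lemma is
$s_\lambda(y_{i,l})$. By symmetry, this equals the arithmetic mean of the $a$
numbers $s_\lambda(y_{i+c,l})$, $c\in\Z/a\Z$, where the first index is read
modulo $a$. For each $l$, the geometric mean of $y_{1,l},\ldots,y_{a,l}$ is
$x^l$. Thus for any monomial, the geometric mean of its values at the $a$ points
$(y_{i+c,l})$ is its value at the point whose $(i,l)$ coordinate is $x^l$. Now
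apply the inequality of arithmetic and geometric means to each monomial of
$s_\lambda$, and sum.
\end{proof}

We attach to $\chi$ the quantities
$$D(\chi):=\frac12\Bigl(n^2-\sum_jd_j\|\mu_j\|^2\Bigr),\qquad
H_\chi(x):=\prod_j\prod_h(1-x^{d_jh})^{-1},$$
where the inner product runs over the hook lengths of $\mu_j$. By \eqref{hook},
\begin{equation}\label{product hook}
\prod_js_{\mu_j'}(x^{d_j/2},x^{3d_j/2},\ldots)=x^{n^2/2-D(\chi)}H_\chi(x).
\end{equation}

\begin{theorem}\label{bound}
Let $\chi\in\Irr(G)$ and $D=D(\chi)$.
\begin{enumerate}[\rm(i)]
\item We have $\chi(1)=q^D\varphi_n(1/q)H_\chi(1/q)\ge q^D/4$.
\item If $t\in G$ is semisimple with multiplicity vector $m$, and its
eigenvalues lie in a Frobenius-stable set $E\subset\Fbar_q^\times$ of size $a$,
then
$$\frac{|\chi(t)|}{|\CB_G(t)|}\le
q^{-\|m\|^2/2-n^2/(2a)+D/a}\,H_\chi(q^{-1/a}).$$
\end{enumerate}
\end{theorem}

\begin{proof}
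For $E=\{1\}$ and $w_1=1$, Proposition~\ref{generating} and
\eqref{product hook} give
$$\frac{\chi(1)\,q^{(n^2-n)/2}}{q^{n^2}\varphi_n(1/q)}=
q^{-n/2}\,q^{-n^2/2+D}H_\chi(1/q),$$
which is (i). For (ii), bound each factor in Proposition~\ref{generating} by
Lemma~\ref{AMGM} with $x=q^{-d_j}$, and use \eqref{product hook} with
$x=q^{-1/a}$. We obtain
$$|P(w)|\le q^{-n/2}\,q^{-n^2/(2a)+D/a}H_\chi(q^{-1/a})$$
whenever all $|w_y|=1$. By Cauchy's inequality, every coefficient of the
polynomial $P$ satisfies the same bound. Distinct classes give distinct
monomials, so by \eqref{centralizer} one of these coefficients is
$\pm q^{(\|m\|^2-n)/2}\chi(t)/|\CB_G(t)|$.
\end{proof}

\begin{cor}\label{average}
If $a$ is prime to $q$, then for every $\chi\in\Irr(G)$,
$$\frac1{|G|}\sum_{t^a=1}|\chi(t)|\le
(n+1)^a\,q^{(D(\chi)-n^2)/a}\,H_\chi(q^{-1/a}).$$
\end{cor}

\begin{proof}
The solutions of $t^a=1$ are the semisimple elements with eigenvalues in the set
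$E$ of $a$th roots of unity. They form at most $(n+1)^a$ classes. The class of
$t$ contributes $|\chi(t)|/|\CB_G(t)|$, and $\|m\|^2\ge n^2/a$ by the
Cauchy--Schwarz inequality.
\end{proof}

\section{Some elementary estimates}\label{sec:estimates}

We now control the factor $H_\chi$ and the number of characters. Let
$\ell(\chi)$ be $n$ minus the largest part occurring in any of the partitions
$\mu_j$ in the label of $\chi$. This is a variant of the level of \cite{GLT},
although we use only its definition. The characters with $\ell(\chi)=0$ are
exactly the $q-1$ characters $\xi\circ\det$.

\begin{lem}\label{level}
Let $\ell\ge1$.
\begin{enumerate}[\rm(i)]
\item If $\ell(\chi)=\ell$, then $D(\chi)\ge n\ell/2$.
\item If $\ell(\chi)=\ell$ and $0<x<1$, then $H_\chi(x)\le\varphi(x)^{-2\ell}$.
\item At most $q^{4\ell}$ characters $\chi\in\Irr(G)$ have $\ell(\chi)=\ell$.
\end{enumerate}
\end{lem}

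\begin{proof}
(i) Every part is at most $n-\ell$, so
$\sum_jd_j\|\mu_j\|^2\le(n-\ell)\sum_jd_j|\mu_j|=(n-\ell)n$.

(ii) The boxes in a row of length $n-\ell$ have distinct hook lengths, so
together they contribute at most $\varphi(x)^{-1}$. There are at most $\ell$
other boxes in the label, and each contributes at most
$(1-x)^{-1}\le\varphi(x)^{-1}$.

(iii) The number of labels of size $k$ is the number of conjugacy classes of
$\GL_k(q)$. A class is determined by its invariant factors, a sequence of
non-constant monic polynomials of total degree $k$, so this number is at most
$2^kq^k\le q^{2k}$. Taking $k=n$ settles the case $\ell\ge n/2$. If $\ell<n/2$,
the part $n-\ell$ belongs to a triple with $d_j=1$. Deleting this part leaves a
label of size $\ell$, which together with $\xi_j$ determines $\chi$. So there
are at most $(q-1)q^{2\ell}$ possibilities.
\end{proof}

\begin{cor}\label{zeta}
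Let $C\ge1$ and $\kappa>0$. If $\kappa n/6\ge4+\log_2C$, then
$$\sum_{\ell(\chi)\ge1}C^{\ell(\chi)}q^{-\kappa D(\chi)}\le2q^{-\kappa n/3}.$$
\end{cor}

\begin{proof}
By Lemma~\ref{level}, the sum is at most
$\sum_{\ell\ge1}(Cq^{4-\kappa n/2})^\ell$, and
$Cq^{4-\kappa n/2}\le q^{-\kappa n/3}\le\frac12$.
\end{proof}

\section{Asymptotics of the main term}\label{sec:J}

From now on $q$ is prime to $A$. Implied constants, and the meaning of ``$n$ is
large'', depend only on $\Gamma$.

Let $E_i\subset\Fbar_q^\times$ be the group of $a_i$th roots of unity, and let
$\mathcal E$ be the disjoint union of $E_1,\ldots,E_r$. In this section $O$ runs
over the Frobenius orbits in $\mathcal E$, and $\omega$ is their number. For
$n\ge0$, let $L_n$ be the set of vectors $m\in\Z^{\mathcal E}$ which are
constant on orbits and satisfy
$$\sum_{y\in E_i}m_y=n\quad(1\le i\le r),\qquad\prod_{y\in\mathcal E}y^{m_y}=1.$$
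The vectors of $L_n$ with non-negative entries index the $r$-tuples of conjugacy
classes counted by $J_{q,n}$. The tuple of identity classes shows that $L_n$ is
non-empty, so it is a coset of $L_0$.

Let $W\subset\Q^{\mathcal E}$ be the space of vectors which are constant on
orbits and have sum zero on each $E_i$. It has dimension $\omega-r$, and $L_0$
is a lattice of full rank in it, because
$L_0\supseteq A(W\cap\Z^{\mathcal E})$. Let $\beta$ be the vector equal to
$1/a_i$ on $E_i$, and put
$$V_n:=L_n-n\beta\subset W.$$
Since $\beta$ is orthogonal to $W$,
\begin{equation}\label{Pythagoras}
\|n\beta+v\|^2=n^2\sum_i\frac1{a_i}+\|v\|^2\qquad(v\in V_n).
\end{equation}
The product of the elements of $E_i$ is $\pm1$, so $2A\beta\in L_{2A}$ and
$V_{n+2A}=V_n$. A choice of primitive $A$th root of unity identifies each $E_i$
with a subgroup of $\Z/A\Z$, on which Frobenius acts as multiplication by $q$.
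So the orbits $O$ and the coset $V_n$ depend only on $q$ modulo $A$ and $n$
modulo $2A$. In particular, only finitely many cosets occur.

With $\eta(z)=e^{\pi iz/12}\prod_{k\ge1}(1-e^{2\pi ikz})$, define
$$f_{q,n}(z):=\frac{\eta(z)^{2g-1+r}}{\prod_O\eta(|O|z)}
\sum_{v\in V_n}e^{2\pi i\|v\|^2z}.$$
The sum is the theta series of a rational coset of a positive definite lattice
of rank $\omega-r$, so it is a holomorphic modular form of weight $(\omega-r)/2$
\cite[\S2]{Shi}. (It is $1$ if $r=0$.) The function $\eta$ has weight $\frac12$
and no zeros on the upper half plane, and both $\eta$ and $1/\eta$ have integer
Fourier coefficients. Hence $f_{q,n}$ is a meromorphic modular form of weight
$$\tfrac12(2g-1+r-\omega)+\tfrac12(\omega-r)=g-\tfrac12,$$
holomorphic on the upper half plane, with integer Fourier coefficients at
$i\infty$. Put $e_{q,n}:=(2g-1+r-\sum_ia_i)/24$. At $z=\frac{i\log q}{2\pi}$ we
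have $\eta(kz)=q^{-k/24}\varphi(q^{-k})$, and $\sum_O|O|=\sum_ia_i$, so
\begin{equation}\label{c}
c_{q,n}:=(q-1)\,q^{e_{q,n}}f_{q,n}\Bigl(\frac{i\log q}{2\pi}\Bigr)
=(q-1)\,\gamma\sum_{v\in V_n}q^{-\|v\|^2},\qquad
\gamma:=\frac{\varphi(1/q)^{2g-1+r}}{\prod_O\varphi(q^{-|O|})}.
\end{equation}
This number is positive and $2A$-periodic in $n$. Let
$\nu=\nu_{q,n}:=\min_{v\in V_n}\|v\|^2$. The sum in \eqref{c} lies between
$q^{-\nu}$ and $q^{-\nu}\sum_v2^{\nu-\|v\|^2}$. As there are only finitely many
cosets $V_n$, we get
\begin{equation}\label{size of c}
c_{q,n}\asymp q^{1-\nu},\qquad\nu=O(1).
\end{equation}

\begin{prop}\label{main term}
For large $n$,
$$(q-1)\,J_{q,n}\,|G|^{2g-1}=
\bigl(1+O(q^{-n/(2A)})\bigr)\,c_{q,n}\,q^{(1+\kappa)n^2}.$$
\end{prop}

\begin{proof}
Summing over tuples of classes and using \eqref{centralizer} and
\eqref{Pythagoras}, we find that
$$J_{q,n}\,|G|^{2g-1}=q^{(1+\kappa)n^2}\sum_{v\in V_n}\gamma_n(v)\,q^{-\|v\|^2},
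\qquad
\gamma_n(v):=\frac{\varphi_n(1/q)^{2g-1+r}}{\prod_O\varphi_{m_O}(q^{-|O|})},$$
where $m=n\beta+v$, and $\gamma_n(v)$ is read as $0$ if $m$ has a negative
entry. We compare this with \eqref{c}. If $\|v\|\le n/(2A)$, then every $m_O$ is
at least $n/(2A)$. Since $\varphi_k(x)/\varphi(x)=1+O(x^k)$ for $x\le\frac12$,
it follows that $\gamma_n(v)/\gamma=1+O(q^{-n/(2A)})$. For the remaining $v$ we
have $\gamma_n(v)/\gamma=O(1)$, and
$$\sum_{\|v\|>n/(2A)}q^{-\|v\|^2}\le q^{-n^2/(8A^2)}\sum_{v\in V_n}2^{-\|v\|^2/2}
=O\bigl(q^{-\nu-n/(2A)}\bigr)$$
for large $n$. The full sum $\sum_vq^{-\|v\|^2}$ is at least $q^{-\nu}$, so the
proposition follows.
\end{proof}

\section{Counting representations}

\begin{proof}[Proof of Theorems~\ref{Main} and~\ref{Roots}]
By orthogonality of the characters of $\F_q^\times$, the characters
$\xi\circ\det$ contribute exactly $(q-1)J_{q,n}|G|^{2g-1}$ to \eqref{Hurwitz}.

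Let $\chi$ be any other irreducible character, and put
$C:=\varphi(2^{-1/A})^{-2r}$. By Lemma~\ref{level}(ii),
$\prod_iH_\chi(q^{-1/a_i})\le C^{\ell(\chi)}$. We have $|G|\le q^{n^2}$, and
$2g-2+r\ge\kappa>0$. So by Theorem~\ref{bound}(i) and Corollary~\ref{average},
the contribution of $\chi$ to \eqref{Hurwitz} is
$$O\Bigl(q^{(2g-1+r)n^2}\,q^{-(2g-2+r)D(\chi)}\,C^{\ell(\chi)}
\prod_in^{a_i}q^{(D(\chi)-n^2)/a_i}\Bigr)
=O\Bigl(n^{\sum_ia_i}\,q^{(1+\kappa)n^2}\,C^{\ell(\chi)}q^{-\kappa D(\chi)}\Bigr).$$
Summing by Corollary~\ref{zeta}, we obtain, for large $n$,
$$|\Hom(\Gamma,G)|=(q-1)J_{q,n}|G|^{2g-1}+
O\bigl(n^{\sum_ia_i}\,q^{(1+\kappa)n^2-\kappa n/3}\bigr).$$
The first term is $\asymp q^{(1+\kappa)n^2+1-\nu}$, by
Proposition~\ref{main term} and \eqref{size of c}. For large $n$ we have
$n^{\sum_ia_i}q^{\nu}\le q^{\kappa n/12}$ for all $q\ge2$, and
Theorem~\ref{Roots} follows. Applying Proposition~\ref{main term} once more,
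\begin{equation}\label{final}
|\Hom(\Gamma,G)|=\bigl(1+O(q^{-\delta n})\bigr)\,c_{q,n}\,q^{(1+\kappa)n^2},
\qquad\delta:=\min\Bigl(\frac\kappa4,\frac1{2A}\Bigr).
\end{equation}
The required properties of $c_{q,n}$, $e_{q,n}$, and $f_{q,n}$ were verified in
\S\ref{sec:J}, so Theorem~\ref{Main} is proved.
\end{proof}

For the dimension formula we need the value of $\nu$ when Frobenius acts
trivially.

\begin{lem}\label{minimum}
If $q\equiv1\pmod A$, then
$\nu=1-\sigma_{\Gamma,n}+\sum_ia_i\{n/a_i\}\{-n/a_i\}$.
\end{lem}

\begin{proof}
Consider all $m\in\Z^{\mathcal E}$ with sum $n$ on each $E_i$. The quantity
$\|m-n\beta\|^2$ is least exactly when $m$ is \emph{balanced}, meaning that its
entries on each $E_i$ differ by at most $1$. The least value is
$\nu_0:=\sum_ia_i\{n/a_i\}\{-n/a_i\}$. Since $\|m\|^2\equiv rn\pmod2$, any other
$m$ gives at least $\nu_0+2$.

For balanced $m$, consider the possible values of
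$\Delta_i:=\prod_{y\in E_i}y^{m_y}$. If $a_i\mid n$, the only value is
$(-1)^{(a_i-1)n/a_i}$. Otherwise every element of $E_i$ occurs, because for
$0<k<a$ the sums of the $k$-element subsets of $\{1,\ldots,a\}$ fill an interval
of $k(a-k)+1\ge a$ integers.

If $\sigma_{\Gamma,n}=1$, we can therefore choose all $\Delta_i=\pm1$ with
product $1$, and $\nu=\nu_0$. If $\sigma_{\Gamma,n}=-1$, then $\prod_i\Delta_i$
is always $-1$ times an element of odd order, so $L_n$ has no balanced vector.
In this case choose a balanced $m$ with $\prod_i\Delta_i=-1$. For some $y$ in an
$E_i$ of even order, decrease $m_y$ by $1$ and increase $m_{-y}$ by $1$. The
resulting vector lies in $L_n$ and shows that $\nu=\nu_0+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Dimension}]
Dimension is unchanged by field extension, so we may assume that $K$ is a prime
field. Let $K=\F_p$ with $p\nmid A$. By the Lang--Weil estimate \cite{LW}, the
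dimension is the limit of $\log_q|\Hom(\Gamma,\GL_n(q))|$ as $q=p^k\to\infty$
with $k$ sufficiently divisible; in particular, we may assume
$q\equiv1\pmod A$. For large $n$, \eqref{final} and \eqref{size of c} show that
this limit is $(1+\kappa)n^2+1-\nu$, and Lemma~\ref{minimum} gives the formula.
The case $K=\Q$ follows, since the generic fiber of a scheme of finite type over
$\Z$ has the same dimension as all but finitely many closed fibers.

For the lower bound, note that the $i$th summand is at most $a_i/4$. If
$\sigma_{\Gamma,n}=-1$, then some $a_i$ divides $n$, and its summand is
$0\le a_i/4-\frac12$.
\end{proof}

\end{document}
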